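\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\normal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\title[Trivial extendable mapping class groups from colorings]
{Surfaces with trivial extendable mapping class groups
from colorings of pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Niu: in each genus \(g\geq3\), the
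\(4\)-sphere contains infinitely many topologically inequivalent smooth
surfaces on which no nontrivial mapping class is induced by an ambient
homeomorphism, and whose Alexander module is that of a given classical
knot. The same argument applies in every closed simply connected smooth
\(4\)-manifold. We perform rim surgeries along finitely many cut systems,
using a different pretzel knot for each. Homomorphisms to a group built
from a hyperbolic triangle group then see one cut system and ignore the
others. This confines the extendable mapping classes to an intersection
of handlebody groups, which we arrange to be trivial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Knotting a surface in a \(4\)-manifold can prevent its mapping classes
from extending to the ambient space. Let \(X\) be a closed, connected,
oriented smooth \(4\)-manifold, and let \(F\subset X\) be a smoothly
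embedded copy of the closed oriented surface \(\Sigma_g\). Consider the
homeomorphisms of \((X,F)\) that preserve both orientations. Their
restrictions to \(F\) form the topological \emph{extendable subgroup}
\(E^+_{X,\mathrm{TOP}}(F)\) of \(\Mod(\Sigma_g)\). Diffeomorphisms give a
subgroup
\[
E^+_X(F)\leq E^+_{X,\mathrm{TOP}}(F).
\]
We drop the subscript \(X\) when \(X=S^4\). We call \(F\) and \(F'\)
\emph{topologically equivalent} if some homeomorphism
\((X,F)\to(X,F')\) preserves both orientations.

Suppose that \(H_1(X\setminus F;\Z)\) is infinite cyclic on the positive
meridian, as it always is in \(S^4\). The first homology of the infinite
cyclic cover of \(X\setminus F\) is then a module over
\(\Lambda=\Z[t,t^{-1}]\), the \emph{first Alexander module}
\(\cA_1(F)\). The corresponding module of a knot \(K\subset S^3\) is
denoted by \(\cA(K)\). Our purpose is to give a new proof of the
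following two results \cite[Theorem~1.1 and Corollary~1.2]{Niu}.

\begin{theorem}[Niu]\label{thm:main}
Let \(g\geq3\), and let \(K\subset S^3\) be a knot. Then \(S^4\) contains
smooth, closed, connected, oriented surfaces \(F_{g,1},F_{g,2},\ldots\)
of genus \(g\), no two of them topologically equivalent, with
\[
E^+_{\mathrm{TOP}}(F_{g,n})=E^+(F_{g,n})=1
\]
and with \(\cA_1(F_{g,n})\) isomorphic to \(\cA(K)\) over \(\Lambda\).
\end{theorem}

\begin{theorem}[Niu]\label{thm:ambient}
Theorem~\ref{thm:main} remains true when \(S^4\) is replaced by any
closed, connected, oriented, simply connected smooth \(4\)-manifold
\(X\). The surfaces may be taken inside a \(4\)-ball.
\end{theorem}

These theorems bear on \cite[Problem~4.39]{K3}. For the unknotted
surface in \(S^4\), the extendable subgroup is the stabilizer of the
Rokhlin form, by Hirose \cite{Hirose}. Liu, Ni, Sun and Wang found tori
for which it is finite \cite{LNSW}, and Q.~Liu found surfaces of each
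positive genus for which it acts on homology through a finite group
\cite{Liu}. Niu determined it after one rim surgery on the unknotted
surface \cite{NiuSingle}. Baykur and Sunukjian used repeated rim
surgeries with different knots to force smoothly extendable classes to
act on homology by \(\pm I\). They also gave a surface with trivial
extendable subgroup in a hyperbolic \(4\)-manifold \cite{BS}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in \cite{Niu}. It begins with rim surgeries that make the push-off
homomorphism from \(\pi=\pi_1(\Sigma_g)\) to the group of the complement
injective, treating even and odd genus separately. Further surgeries
follow along an ordered filling system of curves. A classification of
centralizers in the resulting iterated amalgam shows that automorphisms
fixing the meridian respect the surgeries, and the curves are recovered
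in reverse order.

From \cite{Niu} we keep the plan of applying many rim surgeries to the
unknotted surface, with distinct knots of trivial Alexander module, and
of following the push-off homomorphism. The formulas for one surgery
(Lemma~\ref{lem:surgery}) are also known. The rigidity argument is
different, and has three steps.

First, let \(Q\) be a group with a chosen involution. A
\emph{\(Q\)-coloring} of a knot or surface is a homomorphism from its
group to \(Q\) that sends the meridian to this involution. The loops on
\(F\) whose push-offs are killed by every \(Q\)-coloring form a normal
subgroup \(N_Q(F)\) of \(\pi\). Every extendable mapping class preserves
it, simply because homeomorphisms permute colorings.

Second, we give explicit pretzel knots \(J_1,J_2,\ldots\) and groups
\(Q_1,Q_2,\ldots\) such that \(J_i\) has a nontrivial \(Q_j\)-coloring
only when \(i=j\). Let \(C_1,\ldots,C_n\) be arbitrary cut systems of
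\(\Sigma_g\). Starting from the unknotted surface, perform rim surgery
with \(J_1\) along all curves of \(C_1\), then with \(J_2\) along all
curves of \(C_2\), and so on. The \(Q_j\)-colorings do not notice any
stage except the \(j\)-th, however the cut systems intersect. As a
result, the final surface \(F_n\) satisfies
\[
N_{Q_j}(F_n)=\normal{C_j}\qquad(1\leq j\leq n),
\]
where \(\normal{C_j}\) is the normal closure of the curves of \(C_j\).
So an extendable class lies in each of the corresponding handlebody
groups.

Third, an induction on the genus produces finitely many handlebody
groups with trivial intersection. This proves rigidity. The number of
indices \(j\) with \(N_{Q_j}(F_n)\neq\pi\) distinguishes the surfaces,
and a connected sum with the spun knot of \(K\) supplies the Alexander
module.

In this way we never study the internal structure of the group of
\(F_n\). We need neither injectivity of the push-off nor any information
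about centralizers, conjugacy or automorphisms in that group. We also
avoid three outside inputs of \cite{Niu}: existence theorems for
hyperbolic knots with given Alexander invariants, Mostow--Prasad
rigidity, and uniqueness of topological normal bundles in dimension four.
We quote only textbook facts, each stated where it is used.

Two further ingredients have classical sources. Recording the image of a
longitude under all homomorphisms with prescribed meridian is a familiar
device for knots; see \cite{Eisermann}. The representation of a pretzel
knot group by reflections in a hyperbolic triangle, with the longitude
acting as a translation, is due to Trotter \cite{Trotter}. For
comparison with the third step, Namazi \cite{Namazi} and Johnson
\cite{Johnson} proved that two handlebody groups at large Hempel distance
have finite intersection. We do not use their theorems.

\medskip
\noindent\textbf{Organization.}
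Section~\ref{sec:kernels} defines \(N_Q(F)\), and
Section~\ref{sec:surgery} computes its change under rim surgery.
Sections~\ref{sec:knots} and~\ref{sec:cut} choose the knots and the cut
systems. Section~\ref{sec:proof} builds the surfaces and proves both
theorems.

\section{The push-off homomorphism and coloring kernels}
\label{sec:kernels}

Fix \(g\geq3\) and a manifold \(X\) as in Theorem~\ref{thm:ambient}, and
put \(\pi=\pi_1(\Sigma_g)\). Every surface \(F\subset X\) below is smooth,
comes with an identification with \(\Sigma_g\), and has
\(H_1(X\setminus F;\Z)\) infinite cyclic on the positive meridian
\(\mu\). Choose a tubular neighborhood \(\nu\) of \(F\) and a basepoint
in \(\nu\setminus F\). Write \(G_F=\pi_1(X\setminus F)\), and let
\(\lk\colon G_F\to\Z\) be the abelianization with \(\lk(\mu)=1\).

The map \(\pi_1(\nu\setminus F)\to\pi_1(\nu)=\pi\) is onto, and its
kernel is central and generated by the meridian. Hence each
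\(\gamma\in\pi\) has exactly one lift of linking number zero. Taking the
image of this lift in \(G_F\) defines the \emph{push-off homomorphism}
\[
\rho_F\colon\pi\longrightarrow G_F .
\]
Its image commutes with \(\mu\).

\begin{definition}[Colorings and their kernels]
Let \(Q\) be a group with a chosen element \(x\) of order two. A
\emph{\(Q\)-coloring} of \(F\) is a homomorphism \(\psi\colon G_F\to Q\)
with \(\psi(\mu)=x\). The \emph{trivial} coloring is
\(y\mapsto x^{\lk(y)}\). Colorings of a classical knot with a chosen
meridian are defined in the same way. Set
\[
N_Q(F)=\bigcap_{\psi}\ker(\psi\circ\rho_F),
\]
where \(\psi\) runs over all \(Q\)-colorings of \(F\).
\end{definition}

The trivial coloring is the only one with image \(\langle x\rangle\), and
it kills \(\rho_F(\pi)\). The subgroup \(N_Q(F)\) is normal in \(\pi\),
so its image under a mapping class is well defined. It does not change
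when we shrink \(\nu\) radially or move the basepoint within
\(\nu\setminus F\).

\begin{lemma}[Topological invariance]\label{lem:invariance}
If a homeomorphism \(\Psi\colon(X,F)\to(X,F')\) restricts to
\(f\colon\Sigma_g\to\Sigma_g\), then \(f_*(N_Q(F))=N_Q(F')\).
\end{lemma}

\begin{proof}
Shrink \(\nu\) until \(\Psi(\nu)\) lies in the tubular neighborhood
\(\nu'\) of \(F'\), and use basepoints that correspond under \(\Psi\).
The induced map
\(\pi_1(\nu\setminus F)\to\pi_1(\nu'\setminus F')\) covers the map
\(\pi_1(\nu)\to\pi_1(\nu')\), which represents \(f_*\). It therefore
sends \(\mu\) to a power of the meridian \(\mu'\). The exponent is
\(\pm1\), since \(\Psi\) induces an isomorphism on the first homology of
the complements. Thus lifts of linking number zero go to lifts of linking
number zero, and the isomorphism \(\Psi_*\colon G_F\to G_{F'}\) satisfies
\[
\Psi_*(\mu)=(\mu')^{\pm1},\qquad
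\Psi_*\circ\rho_F=\rho_{F'}\circ f_* .
\]
Because \(x=x^{-1}\), composition with \(\Psi_*\) is a bijection from the
colorings of \(F'\) to those of \(F\). The lemma follows.
\end{proof}

\section{Rim surgery along a cut system}\label{sec:surgery}

\subsection{The group and the push-off}

A \emph{cut system} of a closed oriented surface of genus \(g\) is a set
\(C=\{c_1,\ldots,c_g\}\) of disjoint simple closed curves with connected
complement. Choose disjoint annular neighborhoods
\(A_i=S^1\times[-1,1]\) of the \(c_i\). Removing their interiors leaves a
sphere with \(2g\) holes, which we call \(\Sigma^\circ\) and in which we
place the basepoint. Pick a crossing arc \(\{\theta\}\times[-1,1]\) in
each \(A_i\). Let \(\tau_i\in\pi\) be a loop that follows a path
\(\alpha_i\subset\Sigma^\circ\) to the start of this arc, runs along it,
and returns by a path \(\beta_i\subset\Sigma^\circ\).

By van Kampen's theorem, \(\pi\) is generated by the \(\tau_i\) and the
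loops in \(\Sigma^\circ\), and killing the latter leaves the free group
on the \(\tau_i\). Since \(\Sigma^\circ\) is planar, its loops normally
generate the same subgroup \(\normal C\) as the curves \(c_i\). Thus
\begin{equation}\label{eq:free}
\pi/\normal C\ \text{ is free with basis }\ \tau_1,\ldots,\tau_g .
\end{equation}

Now let \(F\subset X\) be a surface. Its meridian has infinite order in
homology, so its normal Euler number is zero. Fix \(w\in\partial D^2\)
and a trivialization \(\nu=\Sigma_g\times D^2\). After changing the
trivialization by a map \(\Sigma_g\to S^1\), all loops in
\(\Sigma_g\times\{w\}\) have linking number zero. Then \(\rho_F(\gamma)\)
is represented by \(\hat\gamma=\gamma\times\{w\}\). We use the same
notation for paths.

Put \(B=[-1,1]\times D^2\) and \(I=[-1,1]\times\{0\}\), so that \(F\)
meets \(A_i\times D^2=S^1\times B\) in \(S^1\times I\). Given a knot
\(J\), let \(J^\circ\subset B\) be the arc obtained by tying \(J\) in the
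interior of \(I\). \emph{Rim surgery along \(C\) with \(J\)} replaces
\(S^1\times I\) by \(S^1\times J^\circ\) in each of these \(g\) regions;
compare \cite{FS}. The new surface \(F'\) inherits an identification with
\(\Sigma_g\).

The group \(\Gamma_J=\pi_1(B\setminus J^\circ,(-1,w))\) is the knot group
of \(J\), with meridian \(m=\{-1\}\times\partial D^2\). Let \(\kappa\) be
the path \([-1,1]\times\{w\}\). Let \(\kappa'\) be a path with the same
endpoints that runs radially inward, follows a parallel of \(J^\circ\),
and runs radially outward. Then \(\kappa'\kappa^{-1}\) is a longitude of
\(J\). We choose the parallel so that it is the preferred longitude
\(\ell\in[\Gamma_J,\Gamma_J]\).

The presentation in the next lemma goes back to Livingston
\cite{Livingston}, and the push-off formula is in \cite{NiuSingle} and
\cite[\S3]{Niu}. We include the proof.

\begin{lemma}[The effect of rim surgery]\label{lem:surgery}
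Let \((\Gamma_i,m_i,\ell_i)\), \(1\leq i\leq g\), be copies of
\((\Gamma_J,m,\ell)\). Put \(h_i=\rho_F(c_i)\), where \(c_i\) is
represented by \(S^1\times\{-1\}\) and based along \(\alpha_i\). Then
\begin{equation}\label{eq:presentation}
G_{F'}=\bigl\langle\,G_F,\Gamma_1,\ldots,\Gamma_g\ \big|\
m_i=\mu,\ [h_i,\Gamma_i]=1\quad(1\leq i\leq g)\,\bigr\rangle .
\end{equation}
In particular, \(H_1(X\setminus F';\Z)\) is infinite cyclic on \(\mu\).
In this group,
\begin{equation}\label{eq:pushoff}
\rho_{F'}(\gamma)=\rho_F(\gamma)\quad
\text{for loops }\gamma\subset\Sigma^\circ,
\qquad
\rho_{F'}(\tau_i)=\ell_i\,\rho_F(\tau_i).
\end{equation}
\end{lemma}

\begin{proof}
Let \(Y\) be \(X\setminus F\) with the interiors of the \(g\) regions
\(S^1\times B\) removed. Radial projection from the center of \(B\)
deformation retracts \(B\setminus I\) to
\(\partial B\setminus\partial I\), so \(\pi_1(Y)=G_F\). We obtain
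\(X\setminus F'\) from \(Y\) by attaching \(g\) copies of
\(S^1\times(B\setminus J^\circ)\), each along
\(S^1\times(\partial B\setminus\partial I)\). Base the \(i\)-th copy
along \(\hat\alpha_i\). Its group is \(\Z\times\Gamma_i\). The gluing
identifies the generator of \(\Z\) with \(h_i\), and \(m_i\) with
\(\mu\). Van Kampen's theorem gives \eqref{eq:presentation}.

The surface is unchanged over \(\Sigma^\circ\), so \(\hat\gamma\) is
still a push-off of a loop \(\gamma\subset\Sigma^\circ\). A push-off of
\(\tau_i\) from \(F'\) is
\[
\hat\alpha_i\kappa'\hat\beta_i
\simeq
\bigl(\hat\alpha_i\kappa'\kappa^{-1}\hat\alpha_i^{-1}\bigr)
\bigl(\hat\alpha_i\kappa\hat\beta_i\bigr),
\]
which represents \(\ell_i\,\rho_F(\tau_i)\). All these loops have linking
number zero with \(F'\), by \eqref{eq:presentation}. This proves
\eqref{eq:pushoff}.
\end{proof}

\subsection{The change in the coloring kernel}

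\begin{proposition}[Colorings after surgery]\label{prop:colorings}
Let \(F'\) be obtained from \(F\) by rim surgery along \(C\) with \(J\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item Suppose that \(J\) has only the trivial \(Q\)-coloring. Then the
\(Q\)-colorings of \(F'\) are in bijection with those of \(F\), and
\(N_Q(F')=N_Q(F)\).
\item Suppose that \(F\) has only the trivial \(Q\)-coloring, and that
\(J\) has \(g\) \(Q\)-colorings whose values on \(\ell\) freely generate
a free group of rank \(g\). Then \(N_Q(F')=\normal C\).
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:presentation}, a coloring \(\psi'\) of \(F'\) amounts to a
coloring \(\psi\) of \(F\) and colorings \(\psi_1,\ldots,\psi_g\) of
\(J\) such that \(\psi(h_i)\) commutes with the image of \(\psi_i\).

In case (i), each \(\psi_i\) has image \(\langle x\rangle\). The
commutation condition holds for every \(\psi\), since \(h_i\) commutes
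with \(\mu\). So \(\psi'\mapsto\psi\) is a bijection. As
\(\psi_i(\ell)=1\), formula \eqref{eq:pushoff} gives
\(\psi'\circ\rho_{F'}=\psi\circ\rho_F\).

In case (ii), \(\psi\) kills \(\rho_F(\pi)\). In particular
\(\psi(h_i)=1\), so the \(\psi_i\) may be chosen arbitrarily. By
\eqref{eq:pushoff}, the map \(\psi'\circ\rho_{F'}\) kills the loops in
\(\Sigma^\circ\) and sends \(\tau_i\) to \(\psi_i(\ell)\). Its kernel
always contains \(\normal C\). By \eqref{eq:free}, it equals
\(\normal C\) for the colorings in the hypothesis.
\end{proof}

\section{Pretzel knots and triangle groups}\label{sec:knots}

\subsection{The knots}

Define odd integers \(p_j\) and \(n_j\) by
\[
p_1=5,\qquad n_j=p_j(2p_j-1)(2p_j+1),\qquad p_{j+1}=1+2n_1\cdots n_j .
\]
They satisfy
\begin{equation}\label{eq:coprime}
\gcd(p_i,n_j)=1\qquad(i\neq j).
\end{equation}
Indeed, if \(i>j\), then \(p_i\equiv1\pmod{n_j}\). Since \(p_1=5\) and
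\(n_1=495\), it follows that no \(p_i\) is divisible by \(3\). If
\(i<j\), then \(p_j\equiv1\) and hence \(n_j\equiv3\pmod{p_i}\).

Let \(J_j\) be the pretzel knot \(P(e_1,e_2,e_3)\) of
Figure~\ref{fig:pretzel}, where
\[
(e_1,e_2,e_3)=(-p_j,\ 2p_j-1,\ 2p_j+1).
\]
These parameters are odd and satisfy
\begin{equation}\label{eq:determinant}
e_1e_2+e_2e_3+e_3e_1=-1 .
\end{equation}
The usual genus-one Seifert surface has Seifert matrix
\[
V=\frac12\begin{pmatrix}e_1+e_2&e_2+1\\ e_2-1&e_2+e_3\end{pmatrix}.
\]
By \eqref{eq:determinant}, \(\det V=0\), so
\(\det(tV-V^T)=(t-1)^2\det V+t=t\). Thus \(\cA(J_j)=0\). Equivalently,
the commutator subgroup of \(\Gamma_{J_j}\) is perfect.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[line width=.7pt,every node/.style={font=\small}]
\foreach \k/\a in {1/0,2/2,3/4}{
  \draw (\a-.2,0) rectangle (\a+1,1);
  \node at (\a+.4,.5) {$e_{\k}$};}
\begin{scope}[rounded corners=4pt]
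\foreach \a in {.8,2.8}{
  \draw (\a,1)--(\a,1.3)--(\a+1.2,1.3)--(\a+1.2,1);
  \draw (\a,0)--(\a,-.3)--(\a+1.2,-.3)--(\a+1.2,0);}
\draw (0,1)--(0,1.9)--(4.8,1.9)--(4.8,1);
\draw (0,0)--(0,-.7)--(4.8,-.7)--(4.8,0);
\end{scope}
\node[left] at (0,1.5) {$x_1$};
\node at (1.4,1.52) {$x_2$};
\node at (3.4,1.52) {$x_3$};
\draw (7,-.4) to[bend left=14] (9.8,-.4)
  to[bend left=14] (8.4,1.8) to[bend left=14] (7,-.4);
\node[left] at (7,-.4) {$v_3$};
\node[right] at (9.8,-.4) {$v_1$};
\node[above] at (8.4,1.8) {$v_2$};
\node at (8.4,-.52) {$L_1$};
\node at (9.35,.8) {$L_2$};
\node at (7.45,.8) {$L_3$};
\end{tikzpicture}
\caption{Left: the knot \(P(e_1,e_2,e_3)\), whose \(k\)-th column
contains \(e_k\) signed vertical half-twists. Right: the hyperbolic
triangle with angle \(\pi/|e_k|\) at \(v_k\).}
\label{fig:pretzel}
\end{figure}

In this section the index \(k\) is read modulo \(3\). Take \(m\) to be
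the Wirtinger generator of the arc marked \(x_1\). By the Wirtinger
presentation, a \(Q\)-coloring is a labelling of the arcs by involutions
of \(Q\), with \(x_1=x\), in which passing under an arc labelled \(u\)
changes a label \(v\) to \(uvu\).

Suppose that the two strands of a column carry the labels \((u,v)\), and
put \(a=uv\). Below the next crossing they carry \((uvu,u)=(au,av)\) or
\((v,vuv)=(a^{-1}u,a^{-1}v)\), according to its sign. Their product is
still \(a\). So if we put \(a_k=x_kx_{k+1}\), then the labels
\((x_k,x_{k+1})\) at the top of column \(k\) become
\((a_k^{e_k}x_k,\,a_k^{e_k}x_{k+1})\) at the bottom. Matching adjacent
columns shows that \(Q\)-colorings correspond to triples of involutions
\(x_1=x,\ x_2,\ x_3\) with
\begin{equation}\label{eq:pretzel}
a_1^{e_1}=a_2^{e_2}=a_3^{e_3}.
\end{equation}
All labels in column \(k\) lie in \(\langle x_k,x_{k+1}\rangle\).

\subsection{The target groups}

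For the parameters of \(J_j\), take a hyperbolic triangle with angle
\(\pi/|e_k|\) at the vertex \(v_k\). Let \(L_k\) be the line through
\(v_{k-1}\) and \(v_k\), and let \(s_k\) be the reflection in \(L_k\).
These reflections generate a discrete group
\(\Delta_j=\Delta_j^+\rtimes\langle s_1\rangle\), where \(\Delta_j^+\) is
the orientation-preserving subgroup. Define
\[
Q_j^+=\underbrace{\Delta_j^+*\cdots*\Delta_j^+}_{g\text{ factors}},
\qquad
Q_j=Q_j^+\rtimes\langle x\rangle ,
\]
where \(x\) has order two and acts on each factor as conjugation by
\(s_1\). Each factor generates with \(x\) a copy of \(\Delta_j\) in which
\(x=s_1\).

We recall some standard facts. An element of finite order in
\(\Delta_j^+\) is conjugate to a rotation about some \(v_k\), so its
order divides \(n_j\). Nontrivial elements of
\(\mathrm{PSL}_2(\mathbb R)\) have abelian centralizers; see \cite{Katok}
for both statements. In a free product, an element of finite order is
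conjugate into a factor, and the centralizer of a nontrivial element is
infinite cyclic or lies in a conjugate of a factor \cite[\S4.1]{MKS}.
Consequently:
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=3.2em]
\item\label{Q:torsion} the order of each torsion element of \(Q_j^+\)
divides \(n_j\);
\item\label{Q:abelian} each nontrivial element of \(Q_j^+\) has abelian
centralizer in \(Q_j^+\).
\end{enumerate}

\begin{proposition}[Each group colors just one of the knots]
\label{prop:knots}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item If \(i\neq j\), then \(J_i\) has only the trivial \(Q_j\)-coloring.
\item The knot \(J_j\) has \(g\) \(Q_j\)-colorings whose values on
\(\ell\) freely generate a free group of rank \(g\).
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let \(e_1,e_2,e_3\) be the parameters of \(J_i\), and consider a
\(Q_j\)-coloring. Each \(x_k\) is conjugate to \(x\), so each \(a_k\)
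lies in \(Q_j^+\). Also \(a_1a_2a_3=1\). Let \(z\) be the common value in
\eqref{eq:pretzel}. If \(z\neq1\), then the \(a_k\) lie in its
centralizer and commute by \ref{Q:abelian}. If \(z=1\), then
\(a_1^{p_i}=1\), so \(a_1=1\) by \ref{Q:torsion} and \eqref{eq:coprime}.
Then \(a_3=a_2^{-1}\), and again the \(a_k\) commute. In the abelian
group that they generate, they satisfy three relations with determinant
\[
\det\begin{pmatrix}1&1&1\\ e_1&-e_2&0\\ 0&e_2&-e_3\end{pmatrix}
=e_1e_2+e_2e_3+e_3e_1=-1 .
\]
Hence every \(a_k\) is trivial, and \(x_1=x_2=x_3=x\).

For (ii), use the parameters of \(J_j\). Since
\((s_ks_{k+1})^{e_k}=1\), the labels \(x_k=s_k\) satisfy
\eqref{eq:pretzel}. They define Trotter's homomorphism
\(\varphi\colon\Gamma_{J_j}\to\Delta_j\), for which column \(k\) carries
\((s_k,s_{k+1})\) at both ends. It suffices to show that
\(\varphi(\ell)\), which lies in \(\Delta_j^+\), has infinite order.
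Composing \(\varphi\) with the \(g\) inclusions of \(\Delta_j\) in
\(Q_j\) then gives colorings that send \(\ell\) to elements of infinite
order in distinct free factors of \(Q_j^+\).

Follow the knot, starting downward from the top left of the first column.
As the \(e_k\) are odd, it passes through the columns in the order
\(1,2,3,1,2,3\), alternately down and up, always entering on the left and
leaving on the right. For \(k=1,\ldots,6\), let \(u_k\) be the ordered
product of the labels under which it passes during the \(k\)-th passage.
(The index of \(u_k\) is not reduced modulo \(3\).) The usual expression
for the longitude in Wirtinger generators gives
\[
\varphi(\ell)\in u_1\cdots u_6\,\langle s_1\rangle,
\qquad
u_k\in\langle s_k,s_{k+1}\rangle,
\qquad
u_k^{-1}s_ku_k=s_{k+1}.
\]
Thus \(u_k\) fixes \(v_k\) and maps \(L_{k+1}\) to \(L_k\). Parametrize
\(L_k\) by arclength, with \(v_{k-1}\) at \(0\) and \(v_k\) at
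\(\lambda_k>0\). In these coordinates \(u_k\colon L_{k+1}\to L_k\) is
\(y\mapsto\lambda_k\pm y\).

With the minus sign, \(u_k\) would carry one of the two rays bounding the
angle at \(v_k\) to the other. This is impossible: the dihedral group
\(\langle s_k,s_{k+1}\rangle\) turns either ray only through even
multiples of that angle, and the full angle is itself an even multiple.
So all signs are positive. Since \(s_1\) fixes \(L_1\) pointwise,
\(\varphi(\ell)\) translates \(L_1\) by
\(2(\lambda_1+\lambda_2+\lambda_3)\), and has infinite order.
\end{proof}

\section{Cut systems with trivial common stabilizer}\label{sec:cut}

In this section a \emph{curve} is a simple closed curve that is not
null-homotopic. A cut system \(C\) of a closed surface \(S\)
\emph{detects} a curve if the curve is nontrivial in
\(\pi_1(S)/\normal C\). This depends only on the unoriented free homotopy
class of the curve. We want to single out a separating curve as the only
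one that some finite family of cut systems fails to detect. To make an
induction possible, we detect several curves at once. These curves are
allowed to intersect.

\begin{lemma}[Simultaneous detection]\label{lem:detection}
Let \(S\) be a closed connected oriented surface of genus \(h\geq1\), and
let \(k\geq1\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item There is a finite family of cut systems of \(S\) such that, given
at most \(k\) curves, some member detects all of them.
\item For each separating curve \(d\subset S\), there is a finite family
of cut systems, none detecting \(d\), such that, given at most \(k\)
curves not isotopic to \(d\), some member detects all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on \(h\), for all \(k\) at once. On the torus, (ii) is
vacuous. A cut system is then a single curve, and it detects every curve
not isotopic to it. So any \(k+1\) distinct slopes give (i).

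Let \(h\geq2\). We first prove (ii). Collapsing \(d\) to a point turns
\(S\) into a wedge \(S_1\vee S_2\) of closed surfaces of smaller positive
genus. Apply (i) to \(S_i\), with \(6hk\) in place of \(k\), to get a
family \(\cC_i\) whose members avoid the wedge point. Our family consists
of the cut systems \(C=C_1\cup C_2\) of \(S\) with \(C_i\in\cC_i\). They
are disjoint from \(d\), so \(d\in\normal C\), and
\begin{equation}\label{eq:freeproduct}
\pi_1(S)/\normal C=
\bigl(\pi_1(S_1)/\normal{C_1}\bigr)*\bigl(\pi_1(S_2)/\normal{C_2}\bigr).
\end{equation}

Let \(\gamma\) be a curve not isotopic to \(d\), placed so that it meets
\(d\) minimally. If it misses \(d\), then it becomes a curve in \(S_1\)
or \(S_2\), which we call its only \emph{piece}. Otherwise \(d\) cuts
\(\gamma\) into arcs lying alternately on its two sides. These arcs
become simple loops at the wedge point, and we call these loops the
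pieces of \(\gamma\). No piece is null-homotopic in its surface \(S_i\).
If one were, it would bound a disk there, and the corresponding arc would
form a bigon with \(d\), contrary to minimality.

The pieces in \(S_i\) meet only at the wedge point, so they fall into at
most \(6h\) unoriented homotopy classes. Indeed, one piece from each
class can be completed to a one-vertex triangulation of \(S_i\), and this
has \(6\operatorname{genus}(S_i)-3\) edges.

Given at most \(k\) curves not isotopic to \(d\), we can therefore choose
\(C_i\in\cC_i\) detecting all their pieces in \(S_i\). In the free
product \eqref{eq:freeproduct}, each given curve is then conjugate to a
nonempty product of nontrivial elements taken alternately from the two
factors. Such a product is nontrivial. This proves (ii).

For (i), choose \(k+1\) pairwise nonisotopic separating curves on \(S\),
and take the union of their families from (ii). Given at most \(k\)
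curves, one of the separating curves is isotopic to none of them. Its
family contains the required cut system.
\end{proof}

We use two classical facts: \(\Mod(\Sigma_g)\) is generated by finitely
many Dehn twists about nonseparating curves, and its center is trivial
for \(g\geq3\) \cite[Theorems~4.1 and~3.10]{FM}.

\begin{proposition}[A rigid family of cut systems]\label{prop:cut}
For \(g\geq3\), there are cut systems \(C_1,\ldots,C_r\) of \(\Sigma_g\)
such that the identity is the only \(f\in\Mod(\Sigma_g)\) with
\(f_*\normal{C_j}=\normal{C_j}\) for all \(j\).
\end{proposition}

\begin{proof}
Choose finitely many nonseparating curves whose twists generate
\(\Mod(\Sigma_g)\). For each such curve \(c\), choose curves \(b,b'\),
each meeting \(c\) once, with \([c],[b],[b']\) linearly independent in
\(H_1(\Sigma_g;\Z)\). Regular neighborhoods of \(c\cup b\) and
\(c\cup b'\) are one-holed tori \(U\) and \(U'\). Apply
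Lemma~\ref{lem:detection}(ii), with \(k=1\), to the boundary of each of
these finitely many tori. Let \(C_1,\ldots,C_r\) be all the cut systems
so obtained.

Suppose that \(f\) preserves every \(\normal{C_j}\), and let \(d\) be one
of the boundary curves. No member of the family of \(d\) detects \(d\),
so none detects \(f(d)\). Hence \(f(d)\) is isotopic to \(d\). The two
sides of \(d\) have different genera, \(1\) and \(g-1\), so \(f\)
preserves each torus \(U\) and \(U'\) up to isotopy. It therefore
preserves
\[
H_1(U;\Z)\cap H_1(U';\Z)=\Z[c]\subset H_1(\Sigma_g;\Z).
\]
Thus \(f(c)\) is isotopic to a curve in \(U\) with homology class
\(\pm[c]\). A nonseparating curve in a one-holed torus is determined up
to isotopy by its homology class, so \(f(c)\) is isotopic to \(c\). Then
\(f\) commutes with all the generating twists. It is central, and so
\(f=1\).
\end{proof}

\section{Construction of the surfaces and proofs of the main results}
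\label{sec:proof}

\subsection{The coloring kernels of the surfaces}

Take \(C_1,\ldots,C_r\) from Proposition~\ref{prop:cut}, and put
\(C_j=C_1\) for \(j>r\). Let \(F_0\) be the unknotted surface of genus
\(g\) in the interior of a \(4\)-ball in \(X\). Since \(X\) is simply
connected, van Kampen's theorem gives
\(G_{F_0}=\langle\mu\rangle\cong\Z\). For \(n\geq1\), let \(F_n\) be
obtained from \(F_{n-1}\) by rim surgery along \(C_n\) with \(J_n\),
inside the same ball.

\begin{proposition}\label{prop:kernels}
For every \(n\geq0\), the commutator subgroup of \(G_{F_n}\) is perfect,
and
\[
N_{Q_j}(F_n)=
\begin{cases}
\normal{C_j},&j\leq n,\\
\pi,&j>n.
\end{cases}
\]
\end{proposition}

\begin{proof}
Fix \(j\). The surface \(F_0\) has only the trivial \(Q_j\)-coloring. By
Propositions~\ref{prop:knots}(i) and~\ref{prop:colorings}(i), the same
holds for \(F_1,\ldots,F_{j-1}\). This settles the case \(n<j\). Next,
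Propositions~\ref{prop:knots}(ii) and~\ref{prop:colorings}(ii) give
\(N_{Q_j}(F_j)=\normal{C_j}\). The later surgeries do not change this
subgroup, again by part (i) of the two propositions.

Write \(G'=[G,G]\) and \(G''=[G',G']\). A perfect subgroup of \(G\) lies
in \(G''\), so killing it does not change \(G/G''\). In the presentation
\eqref{eq:presentation} of \(G_{F_n}\), the images of the groups
\([\Gamma_i,\Gamma_i]\) are perfect, and killing them leaves
\(G_{F_{n-1}}\). By induction, \(G_{F_n}/G_{F_n}''\cong\Z\). Hence
\(G_{F_n}'=G_{F_n}''\).
\end{proof}

\subsection{The Alexander module, rigidity, and inequivalence}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ambient}]
Let \(S_K\subset S^4\) be the \(2\)-sphere obtained by spinning \(K\).
Its group is \(\Gamma_K\), and for a suitable orientation its positive
meridian is the meridian \(m\) of \(K\) \cite[Chapter~3]{Rolfsen}. For
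\(n\geq1\), define
\[
(X,F_{g,n})=(X,F_{r+n})\mathbin{\#}(S^4,S_K).
\]
This is a smooth surface of genus \(g\) that lies in a \(4\)-ball. By van
Kampen's theorem its group is
\[
G=\bigl\langle\,G_{F_{r+n}},\Gamma_K\ \big|\ \mu=m\,\bigr\rangle .
\]

\emph{The Alexander module.}
The module \(\cA_1(F_{g,n})\) is \(G'/G''\), with \(t\) acting as
conjugation by \(\mu\). The commutator subgroup of \(G_{F_{r+n}}\) is
perfect, and killing its image in \(G\) leaves \(\Gamma_K\). We obtain an
isomorphism \(G/G''\cong\Gamma_K/\Gamma_K''\) that sends \(\mu\) to
\(m\). It restricts to an isomorphism \(\cA_1(F_{g,n})\cong\cA(K)\) of
\(\Lambda\)-modules.

\emph{Rigidity.}
Every loop on \(\Sigma_g\) can be moved off the disk in which the sum is
formed. So the push-off homomorphism of \(F_{g,n}\) is
\(\rho_{F_{r+n}}\) followed by the natural map \(G_{F_{r+n}}\to G\). Each
coloring of \(F_{g,n}\) restricts to a coloring of \(F_{r+n}\).
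Conversely, each coloring of \(F_{r+n}\) extends over \(G\) by the
trivial coloring of \(K\). Therefore
\begin{equation}\label{eq:sum}
N_{Q_j}(F_{g,n})=N_{Q_j}(F_{r+n})\qquad(j\geq1).
\end{equation}
Let \(f\in E^+_{X,\mathrm{TOP}}(F_{g,n})\). By
Lemma~\ref{lem:invariance}, equation \eqref{eq:sum} and
Proposition~\ref{prop:kernels}, \(f\) preserves each of
\(\normal{C_1},\ldots,\normal{C_r}\). Proposition~\ref{prop:cut} gives
\(f=1\). Thus \(E^+_{X,\mathrm{TOP}}(F_{g,n})\) is trivial, and so is its
subgroup \(E^+_X(F_{g,n})\).

\emph{Inequivalence.}
By \eqref{eq:sum}, Proposition~\ref{prop:kernels} and \eqref{eq:free}, we
have \(N_{Q_j}(F_{g,n})\neq\pi\) exactly when \(j\leq r+n\). By
Lemma~\ref{lem:invariance}, this set of indices depends only on the
homeomorphism type of \((X,F_{g,n})\). Different values of \(n\)
therefore give topologically inequivalent surfaces.

This proves Theorem~\ref{thm:ambient}, and Theorem~\ref{thm:main} is the
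case \(X=S^4\).
\end{proof}

\end{document}
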